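\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
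\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The classification of algebraic Anosov actions]
{A short proof of the classification of algebraic Anosov actions of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic Anosov action, uniform lattice, nilradical}
\subjclass[2020]{Primary: 37C85; secondary: 37D20, 22E40, 22F30}

\begin{abstract}
We give a short proof of the theorem of Barbot and Maquera that describes, up to commensurability, all algebraic Anosov actions of nilpotent Lie groups. We present the action by a Lie group of least dimension. A commutator estimate and the Borel density theorem then show that the lattice stays discrete modulo the nilradical, and the classification is read off from the quotient. The proof uses no compact orbit, no Cartan subalgebra, no property~(T), and none of the theorems of Auslander and Mostow on lattices and radicals.
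\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a simply connected nilpotent Lie group $H$ act locally freely on a closed manifold $M$. The action is \emph{Anosov} when some element $g$ of $H$ preserves a continuous splitting
$$TM=E^{ss}\oplus T\mathcal O\oplus E^{uu},$$
where $T\mathcal O$ is tangent to the orbits, and where $E^{ss}$ and $E^{uu}$ are contracted, uniformly and exponentially fast, by the positive and the negative powers of $g$ respectively. It is \emph{algebraic} when $M$ is a double coset space $\Gamma\backslash G/K$ and $H$ acts by right translations along a subalgebra $\fh$ of the Lie algebra of $G$. We record such an action as a quadruple $(G,K,\Gamma,\fh)$.

Two constructions supply the basic examples:

-- \emph{suspensions} of linear actions of $\ZZ^p$ on tori which contain a hyperbolic element;

-- \emph{Weyl chamber actions} on quotients of semisimple groups, and their \emph{modified} versions, in which part of the compact group is transferred to the acting group.

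Further examples, the \emph{nil-suspensions}, fiber over these with nilmanifolds as fibers.

P.~Tomter classified the algebraic Anosov flows in \cite{To1,To2}. T.~Barbot and C.~Maquera \cite{BM} treated all nilpotent groups $H$, and their classification consists of the three theorems below. In each of them $(G,K,\Gamma,\fh)$ is an algebraic Anosov action with more than one orbit (see Remark~\ref{rk:transitive}). The terminology is recalled in sections~\ref{sec:preli} and~\ref{sec:examples}.

\medskip
\noindent\textbf{Theorem \ref{th:solvable}.}
\textit{Suppose that $G$ is solvable or, more generally, has a compact Levi factor. Then the action is commensurable to one in which $G$ is solvable and $K$ is trivial, and which is a nil-suspension over the suspension of an Anosov action of $\ZZ^p$ on a torus, with $p\geq1$.}

\medskip
\noindent\textbf{Theorem \ref{th:ss}.}
\textit{If $G$ is semisimple, the action is commensurable to a modified Weyl chamber action. If $G$ is reductive, it is commensurable to a central extension over a modified Weyl chamber action.}

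\medskip
\noindent\textbf{Theorem \ref{th:mixed}.}
\textit{Suppose that $G$ is neither solvable nor semisimple, and let $L$ be a Levi factor.}

\textit{-- If $L$ is compact, the action is commensurable to an algebraic Anosov action on a solvable Lie group.}

\textit{-- If $G$ is reductive, it is commensurable to a central extension over a modified Weyl chamber action.}

\textit{-- If $L$ is not compact, it is commensurable to a nil-suspension over an algebraic Anosov action which is itself commensurable to a central extension over a modified Weyl chamber action.}
\medskip

The only earlier proof we know is that of \cite{BM}. It starts from a compact orbit (on compact orbits, see \cite{BM2}) and relates $\fh$ to the Cartan subalgebras of $\fg$. It handles reductive groups one factor at a time, using property~(T) and the Euler class of surface groups. It also quotes two structure theorems for lattices: Mostow's theorem for solvable groups \cite{Mo1}, and \cite[Corollary~8.28]{Ra} on the intersection of a lattice with the radical and with the nilradical. The half of the latter that concerns the radical can fail in the presence of compact simple factors, by an example of Starkov; see \cite[\S~3.2]{Ge}.

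The proof given here needs none of these tools. It rests on three observations, in which $N$ denotes the nilradical of $G$.

-- The identity component of the closure of $\Gamma N$ is nilpotent. This follows from an elementary estimate on iterated commutators and from Borel density (Proposition~\ref{pro:closure}).

-- Choose $G$ of least dimension in the commensurability class. Then no proper closed subgroup containing $\Gamma N$ is transitive on $G/K$ (Lemma~\ref{le:reduced}). We apply this principle three times: to show that $\Gamma N$ is closed, to remove a compact Levi factor, and to remove $K$ in the solvable case.

-- For reductive $G$ there is no need to find central elements of the Levi factor inside $\Gamma$. It is enough to divide $G$ by the central elements of $\Gamma$, whatever they are.

Several ingredients are borrowed. The statement of Proposition~\ref{pro:closure} is a consequence of theorems of Auslander \cite{Au} and Mostow \cite{Mo1}; see \cite[Lemma~3.9]{Mo2} and \cite{Ge} for the usual route to the nilradical. Our direct proof of it adapts the method of shrinking commutators of Bieberbach, Zassenhaus \cite{Za} and Auslander; see also \cite[Chapter~VIII]{Ra}. The proof of Borel density recalled in the appendix is due to Furstenberg \cite{Fu} and Dani \cite{Da}, and its use in \S~\ref{sub:ss} to show that $\Ad\Gamma$ is discrete is standard. Lemma~\ref{le:criterion}, the idea of Lemma~\ref{le:center}, and the choice of a complement to $K$ and of the torus in \S~\ref{sub:solvable} come from \cite{BM}. We prove all of these statements. The facts that we quote without proof are textbook results, collected in the appendix.

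\subsection*{Notations}
The Lie algebra of a group is denoted by the corresponding gothic letter. We write $F^0$ for the identity component of $F$, $\cl$ for the closure, and $[g,x]=gxg^{-1}x^{-1}$. The radical of $G$ is $R$ and its nilradical is $N$. A bar denotes the image in $\bar G=G/N$ or in $\bar\fg=\fg/\fn$. Thus $\bar\fg=\bar\fr\oplus\fl$, where $\bar\fr$ is the center of $\bar\fg$ and $\fl$ is semisimple. An eigenvalue is \emph{imaginary} if its real part is zero.

\subsection*{Organization of the paper}
Section~\ref{sec:preli} defines algebraic actions and commensurability, and section~\ref{sec:examples} describes the models. The proof occupies section~\ref{sec:classification}: after the general results of \S~\ref{sub:prelim}, we treat the solvable, semisimple and mixed cases in turn. In section~\ref{sec:conclusion} we specialize to flows. Section~\ref{sec:appendix} is the appendix.

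%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:preli}

\subsection{Algebraic Anosov actions}

\begin{definition}
An \emph{algebraic action} $(G,K,\Gamma,\fh)$ consists of a connected Lie group $G$, a compact subgroup $K$, a uniform lattice $\Gamma$ acting freely on $G/K$, and a nilpotent subalgebra $\fh\subset\fg$ with $[\fh,\fk]\subset\fk$ and $\fh\cap\fk=0$.
\end{definition}

Move (2) below allows us to replace $K$ by $K^0$. We do so at the outset and after every later modification, so \emph{$K$ is connected}. The simply connected group $H$ with Lie algebra $\fh$ then acts on $\Gamma\backslash G/K$ on the right. We put
$$\fc=\fk\oplus\fh .$$
For $X\in\fg$, let $\fg^-(X)$, $\fg^0(X)$ and $\fg^+(X)$ be the sums of the generalized eigenspaces of $\ad X$ for the eigenvalues with negative, zero and positive real part.

\begin{lemma}\label{le:criterion}
For every $Y\in\fc$, the eigenvalues of $\ad Y$ on $\fc$ are imaginary. The action is Anosov if and only if $\fc=\fg^0(X)$ for some $X\in\fh$.
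\end{lemma}

\begin{proof}
The map $\ad Y$ is nilpotent on $\fc/\fk\cong\fh$. Moreover $Y$ generates a one-parameter group of automorphisms of the compact connected group $K$. These are inner, so the eigenvalues on $\fk$ are imaginary.

The normal bundle to the orbits is $(\Gamma\backslash G\times\fg/\fc)/K$. We equip it with a $K$-invariant norm on $\fg/\fc$. For $X\in\fh$, the element $\exp X$ acts on the factor $\fg/\fc$ by $e^{-\ad X}$. If $\exp X$ is Anosov, no nonzero normal vector has a bounded orbit. Hence $\ad X$ has no imaginary eigenvalue on $\fg/\fc$, and $\fc=\fg^0(X)$. Conversely, if $\fc=\fg^0(X)$, then the spaces $\fg^\pm(X)$ are normalized by $\fk\subset\fg^0(X)$, and they define the bundles $E^{ss}$ and $E^{uu}$.
\end{proof}

\subsection{Commensurability}
Following \cite{BM}, two algebraic actions are \emph{commensurable} if they are joined by a finite chain of the following moves and their inverses.
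\begin{enumerate}
\item Replace $\Gamma$ by a subgroup of finite index.
\item Replace $K$ by a subgroup of finite index.
\item Replace $G$ and $K$ by $G'$ and $K\cap G'$, where $G'$ is a closed connected subgroup with $\Gamma\subset G'$, $\fh\subset\fg'$ and $G=G'K$.
\item Replace $\fh$ by another subalgebra supplementary to $\fk$ in $\fc$.
\item Divide by a closed normal subgroup of $G$ contained in $K$.
\item Divide by a normal subgroup of $G$ contained in $\Gamma$.
\end{enumerate}
Each move induces an isomorphism or a finite covering between the actions, and so preserves the Anosov property. In (3), \cite{BM} only asks that $G'$ and $K$ generate $G$. Our condition is more restrictive, which can only strengthen the theorems.

\begin{remark}\label{rk:amenable}
Commensurability preserves the property of having a compact Levi factor. Indeed, by \ref{f:amenable} this property means that $\Gamma$ is amenable, and the moves change $\Gamma$ only by finite index or by a central kernel.
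\end{remark}

\begin{remark}\label{rk:transitive}
The action has a single orbit exactly when $\fc=\fg$. In that case $K$ is normal, and move (5) leaves a nilpotent group acting on one of its own compact quotients. There is then nothing to classify, and the theorems leave this degenerate case aside.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

\subsection{The basic models}

\subsubsection{Suspensions}
Let $A\cong\RR^p$ act linearly on a vector space $V$. Let $\Delta\subset A$ be a lattice which preserves a lattice $\Lambda\subset V$ and contains an element with no eigenvalue of modulus one. The action of $A$ on $(\Lambda\rtimes\Delta)\backslash(V\rtimes A)$ is the \emph{suspension} of the Anosov action of $\Delta\cong\ZZ^p$ on the torus $V/\Lambda$. Conjugating the lattice $\Lambda\rtimes\Delta$ changes only the base point of this action, and as in \cite{BM} we do so freely.

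\subsubsection{Modified Weyl chamber actions}
Let $G$ be a noncompact connected semisimple group with finite center, and let $\Gamma$ be a torsion-free uniform lattice. Let $\fa$ be a Cartan subspace, with centralizer $\fa\oplus\fm$ (see \ref{f:cartan}). Write $\fm=\ft\oplus\fm^*$, where $\ft$ is the center of $\fm$ and $\fm^*=[\fm,\fm]$. The action $(G,K,\Gamma,\fh)$ is a \emph{modified Weyl chamber action} if
$$\fk=\fm^*\oplus\ft_1,\qquad \fh=\fa\oplus\ft_2,\qquad \ft=\ft_1\oplus\ft_2 .$$
The ordinary Weyl chamber action is the case $\ft_2=0$.

\subsection{Nil-suspensions and central extensions}

\begin{definition}
Let $(G,K,\Gamma,\fh)$ be an algebraic action, and let $P$ be a closed connected nilpotent normal subgroup with $\fp\cap\fk=0$. Suppose that the images of $K$, $\Gamma$ and $\fh$ define an algebraic action on $G/P$. Then the first action is a \emph{nil-suspension} over the second. It is \emph{hyperbolic} if $\fp\cap\fh=0$. It is a \emph{central extension} if $P$ is central and $\fp\subset\fh$.
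\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of algebraic Anosov actions}\label{sec:classification}

Throughout this section, $(G,K,\Gamma,\fh)$ is an algebraic Anosov action with $\fc\neq\fg$.

\subsection{Preliminary results}\label{sub:prelim}

\subsubsection{The closure of $\Gamma N$}
The first two statements do not use the Anosov property.

\begin{lemma}\label{le:shrink}
Let $P$ be a closed connected nilpotent normal subgroup of a Lie group $F$. There is an open neighborhood $\Omega$ of $1$ with the following property. If $g_0,g_1,\dots$ belong to a finite subset of $\Omega P$, then the sequence
$$x_0=g_0,\qquad x_k=[g_k,x_{k-1}]$$
converges to $1$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim P$. In a chart centered at $1$ we have $|[g,x]|\leq C|g||x|$, since $[g,1]=[1,x]=1$. So a small ball works when $P$ is trivial.

Otherwise let $V$ be the identity component of the center of $P$. It is closed, normal in $F$, and of positive dimension. Fix a norm on $\fv$. Take $\Omega$ so small that it maps into the neighborhood given by the induction hypothesis for $P/V\subset F/V$, and that $\|\Ad g-1\|\leq1/2$ on $\fv$ for all $g\in\Omega$. Since $P$ centralizes $V$, this inequality holds for all $g\in\Omega P$.

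By induction $x_k\to1$ modulo $V$. So $x_k=\exp(v_k)\,e_k$ with $v_k\in\fv$ and $e_k\to1$. Given $e_k$, we choose $v_k$ of least norm. Put $d_k=[g_k,e_{k-1}]$, so that $d_k\to 1$. Since $V$ is abelian and normal,
$$x_k=g_k\exp(v_{k-1})g_k^{-1}\;d_k\;\exp(-v_{k-1})=\exp\big((\Ad g_k-\Ad d_k)\,v_{k-1}\big)\,d_k .$$
In particular $d_ke_k^{-1}$ lies in $V$. It tends to $1$, so it equals $\exp w_k$ with $w_k\to0$ in $\fv$. Therefore
$$|v_k|\leq\big|(\Ad g_k-\Ad d_k)\,v_{k-1}+w_k\big|\leq\big(\tfrac12+o(1)\big)|v_{k-1}|+o(1).$$
Hence $v_k\to0$ and $x_k\to1$.
\end{proof}

\begin{proposition}\label{pro:closure}
The group $F=\cl(\Gamma N)^0$ is nilpotent.
\end{proposition}

\begin{proof}
The group $F$ contains $N$ and is open in $\cl(\Gamma N)$. So $\Gamma_1=\Gamma\cap F$ is a uniform lattice in $F$, and $\Gamma_1N$ is dense in $F$. Let $\Omega$ be given by Lemma~\ref{le:shrink} for $N\subset F$.

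A dense subgroup $D$ of a connected group is generated by its intersection with any open neighborhood $O$ of $1$. Indeed, $D\cap O$ generates a dense subgroup $D'$, so the whole group is $D'O$, and $D=D'(D\cap O)$. Applying this in $F/N$, we see that $\Gamma_1\cap\Omega N$ generates $\Gamma_1$. By \ref{f:uniform}, a finite subset $S$ of it already does.

As $\Gamma_1$ is discrete, every sequence $(x_k)$ built from elements of $S$ as in Lemma~\ref{le:shrink} is eventually equal to $1$. As $S$ is finite, K\"onig's lemma gives an index $c$ such that $x_c=1$ for all these sequences. By induction on $j$, every $x_{c-j}$ then lies in the $j$-th term of the upper central series of $\Gamma_1$. Taking $j=c$ shows that $\Gamma_1$ is nilpotent.

Now consider the adjoint representation of $F$. The Zariski closure of $\Ad\Gamma_1$ is nilpotent. It contains $\Ad N$ by Borel density \ref{f:borel}, because $\fn$ acts nilpotently. It therefore contains $\Ad(\Gamma_1N)$, and so $\Ad F$. Thus $\Ad F$ is nilpotent, and so is $F$.
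\end{proof}

\subsubsection{The neutral subalgebra}

\begin{lemma}\label{le:center}
There is a Cartan subspace $\fa$ of $\fl$, with centralizer $\fa\oplus\fm$ in $\fl$, such that
$$\bar\fc=\bar\fr\oplus\fa\oplus\fm\qquad\text{and}\qquad \fm^*=[\fm,\fm]\subset\bar\fk .$$
In particular, $\bar\fk$ contains all compact simple factors of $\fl$.
\end{lemma}

\begin{proof}
Take $X$ as in Lemma~\ref{le:criterion}, and let $Y$ be the hyperbolic part of the $\fl$-component of $\bar X$. Then $\bar\fc=\bar\fg^0(\bar X)$ is the centralizer of $Y$. Choose a Cartan subspace $\fa$ containing $Y$. Then $\bar\fr\oplus\fa\oplus\fm\subset\bar\fc$. The elements of $\fa$ act on $\bar\fc$ diagonalizably with real eigenvalues, and these eigenvalues are imaginary by Lemma~\ref{le:criterion}. So $\fa$ centralizes $\bar\fc$, which gives the reverse inclusion.

The algebra $\fm^*$ is perfect and $\bar\fc/\bar\fk$ is nilpotent, so $\fm^*\subset\bar\fk$. A compact simple factor of $\fl$ is perfect and centralizes $\fa$, so it lies in $\fm^*$.
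\end{proof}

\subsubsection{Reduced actions}

\begin{definition}
The action is \emph{reduced} if $\dim G$ is least possible in its commensurability class and $K$ contains no nontrivial normal subgroup of $G$.
\end{definition}

Every class contains a reduced action: minimize $\dim G$, then apply move (5) to the intersection of the conjugates of $K$. Moves (1) and (4) keep an action reduced.

Let $\rho$ be the representation of $G$ on the direct sum of the successive quotients of the filtration $\fg\supset\fn\supset[\fn,\fn]\supset[\fn,[\fn,\fn]]\supset\cdots$. It is trivial on $N$.

\begin{lemma}\label{le:reduced}
Suppose that the action is reduced.
\begin{enumerate}
\item[(a)] The representation $\rho$ is injective on $K$. In particular $K\cap N=\{1\}$.
\item[(b)] After a move \textup{(4)}, we have $\fc\cap\fn\subset\fh$.
\item[(c)] If a closed subgroup $G'$ contains $\Gamma N$ and $\fg'+\fk=\fg$, then $G'=G$.
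\end{enumerate}
\end{lemma}

\begin{proof}
If $k\in K$ and $\rho(k)=1$, then $\Ad k$ is unipotent with bounded powers. So $k$ is central in $G$, and hence trivial. This proves (a).

Let $G'$ be as in (c). By Lemma~\ref{le:center}, $\bar\fc$ has an invariant scalar product. In $\bar\fc\cap\bar\fg'$, take the orthogonal complement of the ideal $\bar\fk\cap\bar\fg'$. This is a subalgebra, and it is supplementary to $\bar\fk$ in $\bar\fc$ because $\bar\fc=(\bar\fc\cap\bar\fg')+\bar\fk$. Let $\fh'$ be its preimage in $\fc$. Since $\fk\cap\fn=0$, we have
$$\fc=\fk\oplus\fh',\qquad \fc\cap\fn\subset\fh'\subset\fg'.$$
The case $G'=G$ gives (b).

The set $(G')^0K$ is open because $\fg'+\fk=\fg$, and closed because $K$ is compact. So it equals $G$. Thus $(G')^0$ is cocompact in $G$, and has finite index in $G'$. Moves (4), (1) and (3) now lead to an action with ambient group $(G')^0$. By minimality $\dim G'=\dim G$, which proves (c).
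\end{proof}

\begin{proposition}\label{pro:main}
If the action is reduced, then $\Gamma N$ is closed. After moves \textup{(1)} and \textup{(4)}, the quadruple $(\bar G,\bar K,\bar\Gamma,\bar\fh)$ is an algebraic Anosov action, and $(G,K,\Gamma,\fh)$ is a nil-suspension over it.
\end{proposition}

\begin{proof}
Let $G'$ be the normalizer in $G$ of the Lie algebra $\ff$ of $F=\cl(\Gamma N)^0$. It is closed and contains $\Gamma N$, and $\bar\fg'$ is the normalizer of $\bar\ff$ in $\bar\fg$. So $\bar\fg'$ contains the center $\bar\fr$. By Borel density \ref{f:borel}, applied to the representation of $G$ on $\bar\fg$, it contains the nilpotent elements of $\fl$, and hence the noncompact simple factors. The compact factors lie in $\bar\fk$ by Lemma~\ref{le:center}. Thus $\fg'+\fk=\fg$, and Lemma~\ref{le:reduced}(c) gives $G'=G$.

So $\ff$ is an ideal, and it is nilpotent by Proposition~\ref{pro:closure}. Hence $F=N$. This means that $\bar\Gamma$ is discrete, so $\Gamma N$ is closed and $\bar\Gamma$ is a uniform lattice in $\bar G$.

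By Selberg's lemma \ref{f:selberg} and move (1), we may assume that $\rho(\Gamma)$ is torsion-free. Suppose that $\bar\gamma\in\bar\Gamma$ is conjugate to $\bar k$, with $k\in K$. Then $\bar\gamma$ has finite order, so $\rho(\gamma)=1$ and $\rho(k)=1$. By Lemma~\ref{le:reduced}(a), $k=1$. So $\bar\Gamma$ acts freely on $\bar G/\bar K$.

Finally, Lemma~\ref{le:reduced}(b) gives $\bar\fh\cap\bar\fk=0$, and the criterion of Lemma~\ref{le:criterion} passes to quotients.
\end{proof}

\subsection{Solvable case}\label{sub:solvable}

\begin{theorem}\label{th:solvable}
Suppose that $G$ is solvable or, more generally, has a compact Levi factor. Then the action is commensurable to one in which $G$ is solvable and $K$ is trivial, and which is a nil-suspension over the suspension of an Anosov action of $\ZZ^p$ on a torus, with $p\geq1$.
\end{theorem}

\begin{proof}
We take the action reduced and normalized as in Proposition~\ref{pro:main}. By Remark~\ref{rk:amenable}, $\fl$ is still compact. So Lemma~\ref{le:center} gives $\bar\fc=\bar\fg$ and $\fl\subset\bar\fk$.

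\emph{Step 1: $\bar G$ is abelian and $K$ is trivial.}
The subgroup $\bar K$ is normal with abelian quotient, and $\bar\Gamma\cap\bar K=\{1\}$. So $\bar\Gamma$ is abelian. Since $\bar R$ is central in $\bar G$, the group $\cl(\Gamma R)/N$ is abelian too. But $\fr+\fk=\fg$, so $\cl(\Gamma R)=G$ by Lemma~\ref{le:reduced}(c). Thus $\bar G$ is abelian and $G$ is solvable.

Now $\bar G/\bar\Gamma$ is a torus, in which $K$ embeds as a subtorus. Let $G'$ be the preimage in $G$ of a complementary subtorus. Then $G'\supset\Gamma N$ and $\fg=\fg'\oplus\fk$. Lemma~\ref{le:reduced}(c) gives $\fk=0$.

\emph{Step 2: the torus.}
By move (6) we may take $G$ simply connected; $\Gamma N$ remains closed. Then $\bar\Gamma$ is a lattice in $\bar G\cong\RR^p$, and $\fg=\fh+\fn$. The group $\bar G$ acts linearly on $W=N/[N,N]\cong\fn/[\fn,\fn]$. By \ref{f:uniform} and \ref{f:malcev}, the image of $\Gamma\cap N$ in $W$ is a lattice, and $\bar\Gamma$ preserves it.

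Let $W_0$ be the image of $\fh\cap\fn$ in $W$. As $\fh$ is nilpotent and maps onto $\bar\fg$, the group $\bar G$ preserves $W_0$ and acts unipotently on it. Put $V=W/W_0$. If $V$ were zero, then $\fh\cap\fn$ would generate $\fn$, and we would have $\fh=\fg$. So $V\neq0$.

The logarithms of the moduli of the eigenvalues of $\bar G$ on $V$ are linear forms on $\RR^p$. None of them is zero, by Lemma~\ref{le:criterion}, since $V$ is a quotient of $\fn/(\fh\cap\fn)\cong\fg/\fh$. So $p\geq1$, and we can pick $a\in\bar\Gamma$ outside all their kernels. Then $W_0$ is the generalized $1$-eigenspace of the integer matrix $a$, hence a rational subspace of $W$. Therefore the image $\Lambda$ of $\Gamma\cap N$ in $V$ is a lattice.

Let $P$ be the kernel of $N\to V$. It is closed, connected, nilpotent and normal in $G$. The image of $\fh$ in $\fg/\fp$ is supplementary to $V$. So $G/P=V\rtimes A$, where $A\cong\bar G$ is tangent to this image. The image $\Gamma'$ of $\Gamma$ meets $V$ in $\Lambda$ and projects onto $\bar\Gamma\subset A$. It is thus a uniform lattice, and our action is a nil-suspension over the action of $A$ on $\Gamma'\backslash(V\rtimes A)$.

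\emph{Step 3: splitting the lattice.}
As $a-1$ is invertible on $V$, we can conjugate $\Gamma'$ by an element of $V$ so that it contains $(0,a)$. For every $(v,b)\in\Gamma'$ we have $[(0,a),(v,b)]=(a-1)v\in\Lambda$. Hence $\Gamma'$ is a subgroup of finite index in $\big((a-1)^{-1}\Lambda\big)\rtimes\bar\Gamma$. It follows that $\Delta=\Gamma'\cap A$ has finite index in $\bar\Gamma$, and that $\Lambda\rtimes\Delta$ has finite index in $\Gamma'$. Replace $\Gamma$ by the preimage of this subgroup. The base becomes the suspension of the action of $\Delta\cong\ZZ^p$ on $V/\Lambda$, which is Anosov because $a\in\Delta$.
\end{proof}

\subsection{Semisimple case}\label{sub:ss}

A central radical causes no extra work, so we allow it.

\begin{theorem}\label{th:ss}
If $G$ is semisimple, the action is commensurable to a modified Weyl chamber action. If $G$ is reductive, it is commensurable to a central extension over a modified Weyl chamber action.
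\end{theorem}

\begin{proof}
By move (5), which keeps $G$ semisimple or reductive, we may assume that $\fk$ contains no nonzero ideal of $\fg$. We have $\fg=\fn\oplus\fl$, where $\fn$ is the center. Lemmas~\ref{le:criterion} and~\ref{le:center} give $\fc=\fn\oplus\fa\oplus\fm$. The perfect algebra $\fm^*$ lies in $\fk$, since $\fc/\fk$ is nilpotent. Hence $\fl$ has no compact factor. Also $\fk\cap\fn=0$, and $\fl\neq0$ because $\fc\neq\fg$.

\emph{Step 1: the subalgebras.}
Elements of $\bar\fk$ have imaginary eigenvalues on $\fl$, so they have no component in $\fa$. Hence $\bar\fk=\fm^*\oplus\ft_1$, where $\ft_1$ is a subspace of the center $\ft$ of $\fm$. Choose $\ft_2$ with $\ft=\ft_1\oplus\ft_2$. The abelian algebra $\fn\oplus\fa\oplus\ft_2$ is supplementary to $\fk$ in $\fc$. By move (4) we may take it as $\fh$.

\emph{Step 2: the lattice.}
Let $Z$ be the center of $G$, so that $\Ad G\cong G/Z$. Let $S$ be a finite generating set of $\Gamma$. If $\gamma\in\Gamma$ and $\Ad\gamma$ is close enough to $1$, then $\gamma=ze$ with $z\in Z$ and $e$ close to $1$. For $s\in S$, the element $[\gamma,s]=[e,s]$ of $\Gamma$ is then close to $1$, hence trivial. So $\Ad\gamma$ centralizes $\Ad\Gamma$. By Borel density \ref{f:borel} it centralizes $\Ad G$, which has trivial center, so $\Ad\gamma=1$.

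Thus $\Ad\Gamma$ is discrete, and $\Gamma\cap Z$ is cocompact in $Z$ by \ref{f:uniform}. By Selberg's lemma and move (1), we may assume that $\Ad\Gamma$ is torsion-free. Now divide $G$ by $\Gamma\cap Z$, which is a move (6). After this, $Z$ is compact and $\Gamma$ is torsion-free.

So $N=Z^0$ is a central torus with $\fn\subset\fh$. The group $\bar G$ is noncompact and semisimple, with finite center $Z/N$, and $\bar\Gamma\cong\Gamma$ is a torsion-free uniform lattice in it. By Step~1, $(\bar G,\bar K,\bar\Gamma,\bar\fh)$ is a modified Weyl chamber action, and our action is a central extension over it. When $G$ is semisimple, $N$ is trivial.
\end{proof}

\subsection{Mixed case}

\begin{theorem}\label{th:mixed}
Suppose that $G$ is neither solvable nor semisimple, and let $L$ be a Levi factor.

-- If $L$ is compact, the action is commensurable to an algebraic Anosov action on a solvable Lie group.

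-- If $G$ is reductive, it is commensurable to a central extension over a modified Weyl chamber action.

-- If $L$ is not compact, it is commensurable to a nil-suspension over an algebraic Anosov action which is itself commensurable to a central extension over a modified Weyl chamber action.
\end{theorem}

\begin{proof}
The first two assertions are contained in Theorems~\ref{th:solvable} and~\ref{th:ss}. For the third, pass to a reduced action. By Remark~\ref{rk:amenable}, $\fl$ is still noncompact, so $\bar\fc\neq\bar\fg$ by Lemma~\ref{le:center}. Proposition~\ref{pro:main} presents the action as a nil-suspension over $(\bar G,\bar K,\bar\Gamma,\bar\fh)$. The group $\bar G$ is reductive, so Theorem~\ref{th:ss} applies to this base.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}

As in \cite{BM}, the case $\dim\fh=1$ gives Tomter's classification.

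\begin{corollary}
An algebraic Anosov flow with more than one orbit is commensurable either to the suspension of an Anosov automorphism of a nilmanifold, or to a hyperbolic nil-suspension over a flow commensurable to the geodesic flow of a closed locally symmetric space of rank one.
\end{corollary}

\begin{proof}
If the Levi factor is compact, the proof of Theorem~\ref{th:solvable} gives $K=\{1\}$ and $p=1$. So $G=N\rtimes\RR$, and $\Gamma$ is generated by $\Gamma\cap N$ and one element $(n,a)$, where $a$ is a hyperbolic automorphism of $N$. As $a-1$ is invertible on each quotient of the lower central series, we can solve $n=v^{-1}a(v)$ with $v\in N$. Conjugating $\Gamma$ by $v$ makes $n=1$, and the flow is the suspension of $a$.

If the Levi factor is not compact, we argue as in Theorem~\ref{th:mixed}. Since $\dim\fh=1$ and $\fa\neq0$, the nil-suspension is hyperbolic, the central extension is trivial, $\ft_2=0$ and $\dim\fa=1$. A Weyl chamber action of real rank one is a geodesic flow up to move (2).
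\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}\label{sec:appendix}

\subsection{Lie algebras}
The following facts can be found in \cite{Kn,OV}.

\subsubsection{}\label{f:radical}
For every real Lie algebra we have $[\fg,\fr]\subset\fn$. Hence $\fg/\fn$ is reductive, with center $\fr/\fn$.

\subsubsection{}\label{f:cartan}
Let $\fl$ be real semisimple. An element is \emph{hyperbolic} if its adjoint action is diagonalizable over $\RR$. Every $X\in\fl$ has a \emph{hyperbolic part} $Y\in\fl$: on the generalized eigenspace of $\ad X$ for an eigenvalue $\lambda$, the map $\ad Y$ is multiplication by $\operatorname{Re}\lambda$. A \emph{Cartan subspace} is a maximal abelian subalgebra $\fa$ of hyperbolic elements. Its centralizer is $\fa\oplus\fm$, where $\fm$ is tangent to a compact subgroup of the adjoint group. A noncompact simple Lie algebra is spanned by its nilpotent elements.

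\subsection{Lattices in Lie groups}
Let $\Gamma$ be a uniform lattice in a connected Lie group $G$.

\subsubsection{}\label{f:uniform}
The group $\Gamma$ is finitely generated, and $G/\Gamma$ carries an invariant probability measure. If $P$ is a closed normal subgroup, then $\Gamma$ has discrete image in $G/P$ if and only if $\Gamma P$ is closed, if and only if $\Gamma\cap P$ is cocompact in $P$ (see \cite[Chapter~I]{Ra}).

\subsubsection{}\label{f:selberg}
(Selberg.) A finitely generated subgroup of $\GL(n,\RR)$ has a torsion-free subgroup of finite index \cite[Chapter~VI]{Ra}.

\subsubsection{}\label{f:malcev}
(Malcev.) If $G$ is simply connected and nilpotent, the image of $\Gamma$ in $G/[G,G]$ is a lattice \cite[Chapter~II]{Ra}.

\subsubsection{}\label{f:amenable}
The group $\Gamma$ is amenable if and only if $G$ is, that is, if and only if $G/R$ is compact \cite[\S~4.1]{Zi}.

\subsubsection{}\label{f:borel}
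(Borel density \cite{Fu,Da}.) \emph{Let $\sigma:G\to\GL(E)$ be a finite-dimensional real representation, and let $Y\in\fg$ act nilpotently on $E$. Then $u_t=\sigma(\exp tY)$ lies in the Zariski closure of $\sigma(\Gamma)$ for all $t$.}

We recall the proof. By Chevalley's theorem, this Zariski closure is the stabilizer of a line $\ell$ in a rational representation of $\GL(E)$. By Poincar\'e recurrence in $G/\Gamma$, the line $\sigma(g)\ell$ is recurrent under $u_t$ for almost every $g$. Since $u_t$ is polynomial in $t$, each of its orbits in projective space converges as $t\to\infty$, so recurrent lines are fixed. Hence $u_t$ fixes $\sigma(g)\ell$ for almost every $g$, and by continuity for $g=1$. \qed

\end{document}
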